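\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}

\title{On Substitutes Outside the Cone of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gross substitutes extend matroids to real-valued set functions, so it is natural to try to build them by adding up matroid rank functions. Balkanski and Paes Leme showed that this cannot always be done. They found a gross substitute function on five items, no affine transformation of which is a positive linear combination of matroid rank functions.

We give a short proof of their theorem, for the same function. We observe that, up to an affine transformation, the function has a one-sentence description from which substitutability is easy to read off. We then show that it violates an inequality between six second derivatives, which holds for all matroids by a telescoping sum.
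\end{abstract}

\section{Introduction}

Gross substitutes (GS) were introduced by Kelso and Crawford \cite{KC} as a condition under which markets with indivisible goods have an equilibrium. In discrete mathematics, the same functions are known as $M^\natural$-concave functions \cite{FY}. They include all matroid rank functions and can be optimized greedily. It is easy to state conditions that characterize them, but much harder to say how they are built.

\paragraph{The construction problem.}
Hatfield and Milgrom \cite{HM} asked whether every GS valuation is an endowed assignment valuation. Ostrovsky and Paes Leme \cite{OP} showed that this is not the case, and proposed to apply merging and endowment to weighted matroid rank functions instead. Tran \cite{Tran} refuted a restricted form of their conjecture, and Husi\'c, Loho, Smith and V\'egh \cite{HLSV} refuted it in general. In another direction, Shioura \cite{Shioura} obtained a large family of GS functions as sums of matroid rank functions. This leads to the following question.

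\begin{center}
\emph{Up to an affine function, does every GS function lie in the cone generated by matroids?}
\end{center}

Balkanski and Paes Leme \cite{BP} proved that the answer is yes for at most four items and, as their main result, that it is no for five. They found a counterexample $v$ and a separating vector by linear programming, and then verified both by hand. Substitutability of $v$ is checked through a list of $40$ inequalities. The separating vector has $26$ nonzero entries, which are divided into six groups. One group can contribute negatively on a matroid, and a nested case analysis shows that another group then makes up for it.

\paragraph{Our results.}
We prove the main theorem of \cite{BP} for the same function $v$, including its extension to weighted matroids. We keep the plan of separating $v$ from the matroids by a linear functional, and replace both verifications. First, we describe $v$ by the three sets $\{1,3\}$, $\{2,3\}$ and $\{3,4,5\}$. This gives all its second derivatives in closed form, and the form makes substitutability evident. Second, we show that every matroid rank function satisfies
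\begin{equation}\label{eq:main}
\Delta^{\emptyset}_{13}\;\le\;
\Delta^{2}_{13}+\Delta^{45}_{13}+\Delta^{\emptyset}_{14}+\Delta^{\emptyset}_{15}+\Delta^{12}_{45},
\end{equation}
where $\Delta^S_{ij}$ is the negated second derivative in directions $i,j$ at the set $S$. For $v$, the left side is $1$ and every term on the right is $0$. The proof uses nothing beyond the definitions in Section~\ref{sec:prelim}.

\paragraph{Sums of matroids and rank inequalities.}
Murty and Simon \cite{MS} showed that an integer polymatroid need not be a sum of matroid rank functions. Bonin and Chun \cite[Section 2]{BC} prove results of this kind by tracking which elements are forced to be parallel in a summand. Our argument rests on the same idea, expressed as a linear inequality so that it covers real coefficients and affine transformations. The shape of \eqref{eq:main} is that of Ingleton's inequality \cite{Ingleton}, as written in terms of conditional mutual information in \cite{HRSV}. Neither line of work is needed for the proof.

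\paragraph{Paper organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} contains the complete proof. Section~\ref{sec:interpret} gives two interpretations of the counterexample, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Valuations and derivatives.}
We consider functions $g:2^{[n]}\to\R$ and write sets without braces, so that $g(145)=g(\{1,4,5\})$. The marginal value of item $i$ is $g(i\mid S)=g(S\cup i)-g(S)$. For distinct $i,j\notin S$, let
\[
\Delta^S_{ij}(g)=g(S\cup i)+g(S\cup j)-g(S\cup ij)-g(S).
\]
An \emph{affine transformation} of $g$ is a function $S\mapsto g(S)+c+\sum_{i\in S}p_i$ with $c,p_i\in\R$. If $g(\emptyset)=0$, the \emph{normalized form} of $g$ is the affine transformation $S\mapsto g(S)-\sum_{i\in S}g(i)$. Each $\Delta^S_{ij}(g)$ is linear in $g$ and unchanged by affine transformations.

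\paragraph{Substitutability.}
As in \cite{BP}, we take the characterization of Reijnierse, van Gellekom and Potters \cite{RGP} as the definition. A function $g$ is GS if, for all $S$ and all distinct items outside $S$,
\begin{equation}\label{eq:gs}
\Delta^S_{ij}(g)\ge 0
\qquad\text{and}\qquad
\Delta^S_{ij}(g)\ge\min\bigl(\Delta^S_{ik}(g),\,\Delta^S_{jk}(g)\bigr).
\end{equation}
The first condition alone is submodularity.

\paragraph{Matroids.}
A \emph{matroid rank function} is a submodular function $r$ with $r(\emptyset)=0$ and all marginal values in $\{0,1\}$. Distinct items $i,j$ are \emph{parallel} if $r(i)=r(j)=r(ij)=1$. In that case submodularity gives $0\le r(j\mid S\cup i)\le r(j\mid i)=0$, and likewise with $i$ and $j$ exchanged. Hence parallel items satisfy
\begin{equation}\label{eq:parallel}
r(S\cup i)=r(S\cup j)=r(S\cup ij)\qquad\text{for all } S.
\end{equation}

\section{Separating GS from the cone of matroids}\label{sec:main}

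We first describe the function and show that it is GS (Section~\ref{sec:function}). We then show that it violates \eqref{eq:main} and that no matroid does (Section~\ref{sec:certificate}).

\subsection{The GS function}\label{sec:function}

Call the three sets $13$, $23$ and $345$ \emph{lines}. Define $f:2^{[5]}\to\R$ by $f(\emptyset)=0$, $f(3)=f(4)=f(5)=1$ and, for every other set $S$,
\[
f(S)=\begin{cases}
2 & \text{if $S$ is contained in a line,}\\
3 & \text{otherwise.}
\end{cases}
\]
This function is monotone. Let $v(S)=f(S)-|S|-|S\cap\{1,2\}|$ be its normalized form. The values of $v$ are listed in Figure~\ref{fig:v}, only so that the reader can confirm that $v$ is the function of \cite[Figure 1]{BP}.

\begin{figure}[ht]
\centering
\begin{tabular}{r|l}
$v(S)$ & $S$\\\hline
$0$  & $\emptyset$, singletons, $14,\ 15,\ 24,\ 25,\ 34,\ 35,\ 45$\\
$-1$ & $12,\ 13,\ 23,\ 134,\ 135,\ 145,\ 234,\ 235,\ 245,\ 345$\\
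$-2$ & $123,\ 124,\ 125,\ 1345,\ 2345$\\
$-3$ & $1234,\ 1235,\ 1245$\\
$-4$ & $12345$
\end{tabular}
\caption{The normalized form $v$ of $f$.}
\label{fig:v}
\end{figure}

\begin{lemma}\label{lem:derivatives}
The second derivatives of $f$ are as follows.
\begin{itemize}
\item[(a)] $\Delta^\emptyset_{ij}(f)$ is $1$ if $i,j\in\{1,2,3\}$, and $0$ otherwise.
\item[(b)] $\Delta^{3}_{ij}(f)$ is $1$ if $i,j\in\{4,5\}$, and $0$ otherwise.
\item[(c)] For every $S\not\subseteq\{3\}$, we have $\Delta^S_{ij}(f)=\min\bigl(f(i\mid S),\,f(j\mid S)\bigr)$.
\end{itemize}
In particular, $f$ and $v$ are GS.
\end{lemma}

\begin{proof}
For (a), the quantity $f(i)+f(j)-f(ij)$ equals $2+2-3$ for the pair $12$, equals $2+1-2$ for $13$ and $23$, equals $2+1-3$ for $14,15,24,25$, and equals $1+1-2$ for $34,35,45$.

For (b), every pair containing $3$ lies in a line, so $\Delta^3_{ij}(f)=2+2-f(\{3,i,j\})-1$. The only triple contained in a line is $345$.

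For (c), pick an item of $S$ other than $3$. It belongs to exactly one line $L$. So each of the sets $S\cup i$, $S\cup j$ and $S\cup ij$ has value $2$ if it is contained in $L$, and value $3$ otherwise. Therefore $f(S\cup ij)=\max\bigl(f(S\cup i),f(S\cup j)\bigr)$, which gives (c).

Thus for each $S$ there is a vector $u\ge 0$ with $\Delta^S_{ij}(f)=\min(u_i,u_j)$, namely an indicator vector in (a) and (b), and the vector of marginal values in (c). Condition \eqref{eq:gs} then reads $\min(u_i,u_j)\ge\min(u_i,u_j,u_k)$ and $\min(u_i,u_j)\ge 0$, and both hold.
\end{proof}

\subsection{The certificate}\label{sec:certificate}

Let $Y(g)$ be the slack of $g$ in \eqref{eq:main}, that is,
\[
Y(g)=\Delta^{2}_{13}(g)+\Delta^{45}_{13}(g)+\Delta^{\emptyset}_{14}(g)+\Delta^{\emptyset}_{15}(g)+\Delta^{12}_{45}(g)-\Delta^{\emptyset}_{13}(g).
\]

\begin{lemma}\label{lem:negative}
$Y(f)=-1$.
\end{lemma}

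\begin{proof}
The last term and the two terms $\Delta^\emptyset_{14}(f)=\Delta^\emptyset_{15}(f)=0$ are given by Lemma~\ref{lem:derivatives}(a), with $\Delta^\emptyset_{13}(f)=1$. The other three terms vanish by Lemma~\ref{lem:derivatives}(c), since $f(3\mid 2)=f(3\mid 45)=f(4\mid 12)=0$.
\end{proof}

\begin{lemma}\label{lem:nonnegative}
$Y(r)\ge 0$ for every matroid rank function $r$.
\end{lemma}

\begin{proof}
All the terms $\Delta^S_{ij}(r)$ are nonnegative. If $1$ and $3$ are not parallel, then $\Delta^\emptyset_{13}(r)=0$ and we are done. So assume that they are parallel. Then $\Delta^\emptyset_{13}(r)=1$, and \eqref{eq:parallel} gives $\Delta^S_{13}(r)=r(1\mid S)$ for every $S$ that avoids $1$ and $3$.

If $r(1\mid 2)=1$, then $\Delta^2_{13}(r)=1$ and we are done again. Otherwise $r(2)=r(12)\ge r(1)=1$, so $1$ and $2$ are parallel too. Using \eqref{eq:parallel} to drop item $2$ in the last line, we have
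\begin{align*}
\Delta^{45}_{13}(r)&=r(145)-r(45),\\
\Delta^{\emptyset}_{14}(r)&=1+r(4)-r(14),\\
\Delta^{\emptyset}_{15}(r)&=1+r(5)-r(15),\\
\Delta^{12}_{45}(r)&=r(14)+r(15)-r(145)-1.
\end{align*}
These four terms add up to $1+r(4)+r(5)-r(45)\ge 1=\Delta^\emptyset_{13}(r)$.
\end{proof}

The theorem follows from the three lemmas.

\begin{theorem}[Balkanski and Paes Leme \cite{BP}]\label{thm:main}
The function $v$ is GS, and it is not a positive linear combination of normalized matroid rank functions. Moreover, no affine transformation of $v$ is a positive linear combination of matroid rank functions.
\end{theorem}

\begin{proof}
The function $v$ is GS by Lemma~\ref{lem:derivatives}. The functional $Y$ is linear and unchanged by affine transformations. By Lemma~\ref{lem:negative}, it equals $-1$ on $v$ and on all its affine transformations. By Lemma~\ref{lem:nonnegative}, it is nonnegative on every positive linear combination of matroid rank functions, normalized or not.
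\end{proof}

In particular, the monotone valuation $f$ is itself a counterexample. As in \cite{BP}, the theorem extends to weighted matroids through a standard decomposition \cite{Shioura}, whose proof we include. Given a matroid and weights $w_i\ge 0$, the \emph{weighted rank} $\rho(S)$ is the largest weight of an independent subset of $S$.

\begin{corollary}
No affine transformation of $v$ is a positive linear combination of weighted matroid rank functions.
\end{corollary}

\begin{proof}
It suffices to write each weighted rank function $\rho$ as a positive linear combination of unweighted ones. Let $r$ be the rank function of its matroid. Order the items so that $w_1\ge\dots\ge w_n$, and put $w_{n+1}=0$. An independent set $T\subseteq S$ has weight $\sum_j(w_j-w_{j+1})\,|T\cap[j]|$. Here $|T\cap[j]|\le r(S\cap[j])$, with equality for all $j$ when $T$ is chosen greedily. Hence
\[
\rho(S)=\sum_{j=1}^n(w_j-w_{j+1})\,r(S\cap[j]),
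\]
and each $S\mapsto r(S\cap[j])$ is a matroid rank function.
\end{proof}

\section{Interpreting the counterexample}\label{sec:interpret}

The two descriptions below are not used in the proof.

\paragraph{Points and lines.}
In the real projective plane, let items $1$ and $2$ be two lines and let item $3$ be the point where they meet. Let items $4$ and $5$ be two further points on a third line through that point. Then $f(S)$ is the rank of the flat spanned by $S$. The inequality exploits the fact that items $1$ and $2$ share a point without coinciding. In a matroid every item has rank at most one, so items that share a point are parallel.

\paragraph{An assignment valuation.}
Consider two unit-demand agents with item values
\[
a=(2,2,1,1,1)\qquad\text{and}\qquad b=(1,1,0,1,1).
\]
Then $f(S)$ is the largest total value of an assignment of the items in $S$ to these agents. This is clear for $|S|\le 1$. For $|S|\ge 2$, the optimum is at least $2$, since the second agent can take an item other than $3$ and the first agent any remaining item. The optimum is $3$ exactly when $S$ contains an item $i\in\{1,2\}$ and an item outside $\{i,3\}$, that is, when $S$ is contained in none of $13$, $23$ and $345$. So the counterexample belongs to the class OXS of \cite{LLN}, and is the convolution of just two unit-demand valuations.

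\section{Conclusion}\label{sec:conclusion}

A single inequality with six terms separates the function of Balkanski and Paes Leme from the cone of matroid rank functions. The description in Section~\ref{sec:interpret} shows that this cone already misses assignment valuations with two agents. Each of the two unit-demand valuations is a weighted matroid rank function and so lies in the cone, which is therefore not closed under convolution. It would be interesting to know which assignment valuations it contains.

\end{document}
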